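\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\LARGE On the infinite diamond, thick families of geodesics,
and the Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We give a short proof of Ostrovskii's
theorem that a dual Banach space fails the Radon-Nikod\'ym property
exactly when it contains a bilipschitz copy of the infinite diamond.
The proof does not use Stegall's (1975) construction, and the
distortion estimate reduces to one identity for vertices of equal
height.

We also show that a single small slice is enough to exclude
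Ostrovskii's thick families of geodesics from spaces with the
Radon-Nikod\'ym property. A short proof of his extension of this
result to $C$-geodesics is included.
\medskip

\noindent{\bf Keywords:} Banach space, bilipschitz embedding,
dentability, diamond graph, geodesic, Radon-Nikod\'ym property
\medskip

\noindent{\bf 2020 Mathematics Subject Classification.} Primary:
46B22; Secondary: 30L05, 46B85.

\tableofcontents

\section{Introduction and earlier work}

Many natural metric spaces have no bilipschitz copy in any Banach
space with the Radon-Nikod\'ym property (RNP). For the Laakso
spaces, Cheeger and Kleiner \cite{CK09} obtained this from a theory
of differentiation. In 2009 Johnson asked whether the RNP itself has
a metric description. Working on this question, Ostrovskii
\cite{Ost14a} found such a description for dual spaces, as well as a
general geometric obstruction to embeddability into spaces with the
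RNP. The aim of this paper is to give simpler proofs of both
results. The first one concerns the following metric space.

\begin{definition}
The graph $D_0$ is one edge, directed from a vertex called the
\emph{bottom} to a vertex called the \emph{top}. To pass from $D_n$
to $D_{n+1}$, replace every directed edge $uv$ by four directed
edges $ua$, $av$, $ub$, $bv$, where $a,b$ are new vertices. Give the
edges of $D_n$ length $2^{-n}$, and give its vertex set $V(D_n)$ the
shortest path metric $d$, ignoring directions. The inclusions
$V(D_n)\subset V(D_{n+1})$ are isometric, and the \emph{infinite
diamond} is $D_\omega=\bigcup_n V(D_n)$.
\end{definition}

Johnson and Schechtman \cite{JS09} characterized superreflexivity by
means of the finite diamonds $D_n$. A space containing a bilipschitz
copy of $D_\omega$ fails the RNP, while for general Banach spaces
the converse is false \cite{Ost11}. For dual spaces it is true.

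\begin{theorem}[{\cite[Theorem 1.10]{Ost14a}}]\label{T:Dual}
Let $X$ be a Banach space. Then $X^*$ fails the RNP if and only if
$X^*$ contains a bilipschitz copy of $D_\omega$.
\end{theorem}

The embedding in \cite{Ost14a} rests on Stegall's construction
\cite{Ste75} of vectors which approximate the indicators of all
dyadic pieces of a Cantor set of functionals. These vectors are used
to estimate the distortion in three cases, according to the relative
position of two vertices. In Section \ref{S:Dual} we define the map
by the same parallelogram rule, but we need much less from the
space: nested convex sets in an affine hyperplane, with siblings a
fixed distance apart. Such sets come directly from condensation
points. The hyperplane lets us compare only vertices of equal
height, and for these the lower estimate is immediate.
\medskip

The second result \cite[Theorem 4.1]{Ost14a} excludes from spaces
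with the RNP all metric spaces with a thick family of geodesics. Its
proof builds a divergent martingale by infinitely many refinements,
with a choice in every quadrilateral at every stage. In Section
\ref{S:Non} we prove it, as Theorem \ref{T:Thick}, by applying the
thickness hypothesis just once, to a pair of points selected by a
slice. This also gives the remaining half of Theorem \ref{T:Dual}.
Finally, we treat the variant for $C$-geodesics \cite[Theorem
4.8]{Ost14a}. There we keep Ostrovskii's martingale and shorten the
way it is chosen.

Later work on the subject includes a converse to the theorem on
thick families \cite{Ost14b}, Gartland's study of such families
through differentiation \cite{Gar19}, and the characterization of
ordinal tree indices by Basset, Lancien and Proch\'azka \cite{BLP26},
which uses maps of diamonds controlled only on designated pairs. See
\cite{Ost14c} for a survey.
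\medskip

Theorems \ref{T:Dual} and \ref{T:Thick} will be derived from two
classical facts.

\begin{theorem}[\cite{Uhl72}; see {\cite[Section III.3]{DU77}}]
\label{T:Uhl}
If all separable subspaces of $X$ have separable duals, then $X^*$
has the RNP.
\end{theorem}

This is the easy half of the Uhl-Stegall theorem. Indeed, a
separable subspace of $X^*$ is normed by a separable subspace of
$X$, so it lies isometrically in a separable dual; separable duals
have the RNP, and the RNP is separably determined. The other half is
not used here.

\begin{theorem}[Dentability; see {\cite[Chapter 5]{BL00}}]
\label{T:Dent}
Let $K$ be a nonempty bounded subset of a Banach space $Y$ with the
RNP, and let $\ep>0$. Then there are $\varphi\in Y^*$ and $\alpha>0$
such that the slice
$\{k\in K:\ \varphi(k)>\sup\varphi(K)-\alpha\}$ has diameter at most
$\ep$.
\end{theorem}

\begin{remark}
Several ideas below are borrowed. Lemma \ref{L:Sets} follows the
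weak$^*$ splitting method of Namioka and Phelps \cite{NP75} and the
way in which van Dulst and Namioka \cite{DN84} obtain trees in dual
spaces. The normalization by a hyperplane occurs in \cite{Ost14b}.
The use of a smallest subdiamond comes from \cite{JS09}. For other
embeddings of diamonds built from trees, and for the role of height
in them, see \cite[Chapter 11]{Pis16} and \cite{BCD17}. The
principle behind Theorem \ref{T:Thick}, that a nearly maximal slope
forces nearly affine behavior, is familiar from \cite{BJLPS99}.
\end{remark}

All Banach spaces are real. This loses nothing, since a complex dual
is real-isometric to the dual of the underlying real space and the
RNP does not depend on the scalars. We write $B_X$ for the closed
unit ball of $X$.

\section{Embedding into a dual space, proof of the ``only if'' part
of Theorem \ref{T:Dual}}\label{S:Dual}

The letters $s,t$ denote finite words in $0$ and $1$, $|t|$ is the
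length of $t$, and $\emptyset$ is the empty word.

\begin{lemma}\label{L:Sets}
Suppose that $X^*$ fails the RNP. Then there are a unit vector
$e\in X$, convex sets $K_t\subset\{p\in 2B_{X^*}:\ p(e)=1\}$, and
points $y_t\in K_t$ such that, for every $t$,
\[
K_{t0}\cup K_{t1}\subset K_t,\qquad
\operatorname{dist}(K_{t0},K_{t1})\ge\tfrac14,\qquad
y_t=\tfrac12(y_{t0}+y_{t1}).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{T:Uhl}, some separable subspace $Y\subset X$ has a
nonseparable dual. Fix unit vectors $e\in Y$ and $e^*\in Y^*$ with
$e^*(e)=1$. In the unit ball of the nonseparable space
$\{p\in Y^*:\ p(e)=0\}$, take a maximal set with mutual distances
greater than $\frac34$. By Riesz's lemma its span is dense in that
space, so the set is uncountable. Let $A_\emptyset$ be its translate
by $e^*$.

The weak$^*$ topology on $A_\emptyset\subset 2B_{Y^*}$ has a
countable base. Hence, if $A_t\subset A_\emptyset$ is uncountable,
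all but countably many of its points are condensation points, that
is, each of their weak$^*$ neighborhoods contains uncountably many
points of $A_t$. Choose two such points $p\ne q$, and $x\in B_Y$
with $p(x)-q(x)>\frac34$. Then the sets
\[
A_{t0}=\{a\in A_t:\ a(x)>p(x)-\tfrac14\},\qquad
A_{t1}=\{a\in A_t:\ a(x)<q(x)+\tfrac14\}
\]
are uncountable. This defines $A_t$ for all $t$.

Fix a norm-preserving extension to $X$ of each element of
$A_\emptyset$. Let $K_t$ be the weak$^*$ closed convex hull of the
extensions of the elements of $A_t$. These sets are weak$^*$ compact
and nested, and they lie in $\{p\in 2B_{X^*}:\ p(e)=1\}$. Evaluation
at the vector $x$ chosen above gives
$\operatorname{dist}(K_{t0},K_{t1})\ge\frac14$.

Finally, pick a point in every $K_s$. For $n\ge|t|$, let
$y_t^n\in K_t$ be the average of the picked points over all words
$s$ of length $n$ which begin with $t$. Then
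$y_t^n=\frac12(y_{t0}^n+y_{t1}^n)$ for $n>|t|$. Let $y_t$ be the
weak$^*$ limit of $(y_t^n)_n$ along a free ultrafilter on
$\mathbb N$, the same for all $t$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{T:Dual}]
Take $e$, $K_t$ and $y_t$ from Lemma \ref{L:Sets}. We define
$f:D_\omega\to X^*$, and label the edges of $D_n$ by words of length
$n$, so that
\begin{equation}\label{E:Edge}
f(v)-f(u)=2^{-n}y_t\quad\text{for every edge $uv$ of $D_n$ with
label $t$.}
\end{equation}
Send the bottom to $0$ and the top to $y_\emptyset$, and label the
edge of $D_0$ by $\emptyset$. When an edge $uv$ of $D_n$ with label
$t$ is replaced, put
\[
f(a)=f(u)+2^{-n-1}y_{t0},\qquad f(b)=f(u)+2^{-n-1}y_{t1}.
\]
Label $ua$ and $bv$ by $t0$, and label $ub$ and $av$ by $t1$. Since
$2y_t=y_{t0}+y_{t1}$, condition \eqref{E:Edge} is preserved. It
shows that $f$ is $2$-Lipschitz, and that the \emph{height}
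$h(w)=f(w)(e)$ increases by $2^{-n}$ along every edge of $D_n$.

Let $uv$ be an edge of $D_n$ with label $t$. The \emph{subdiamond}
$D(u,v)$ consists of $u$, $v$ and all vertices produced from $uv$ by
repeated replacement. By induction, each $w\in D(u,v)$ lies, for all
large $m$, on a directed path from $u$ to $v$ in $D_m$ whose labels
all begin with $t$. The lengths of the two parts of this path are
\[
r=h(w)-h(u)\ge d(u,w),\qquad r'=h(v)-h(w)\ge d(w,v).
\]
Summing \eqref{E:Edge} over each part and using the convexity of
$K_t$, we obtain
\begin{equation}\label{E:Cone}
f(w)-f(u)\in rK_t,\qquad f(v)-f(w)\in r'K_t.
\end{equation}

{\bf Vertices of equal height.} Let $w\ne z$ and $h(w)=h(z)$. The
diameters of subdiamonds tend to $0$ as $n\to\infty$, so we can
choose an edge $uv$ of $D_n$ with $w,z\in D(u,v)$ and $n$ as large
as possible. Let $t$ be its label and $a,b$ the vertices added in
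its replacement.

If $h(w)\le h(a)=h(b)$, then $w,z\in D(u,a)\cup D(u,b)$, and by the
maximality of $n$ they lie in different members of this union.
Applying \eqref{E:Cone} to the edges $ua$ and $ub$, with
$r=h(w)-h(u)$, gives
\begin{equation}\label{E:Key}
f(w)-f(z)=\pm r(p-q)\quad\text{for some }p\in K_{t0},\ q\in K_{t1}.
\end{equation}
Also $d(w,z)\le d(w,u)+d(u,z)\le 2r$. If $h(w)>h(a)$, the same holds
with the edges $av$, $bv$, with $r=h(v)-h(w)$, and with $v$ in place
of $u$. As $\|p-q\|\ge\frac14$, we conclude that
\begin{equation}\label{E:Level}
d(w,z)\le 8\|f(w)-f(z)\|\quad\text{whenever }h(w)=h(z).
\end{equation}

{\bf Arbitrary vertices.} Let $w,z\in V(D_m)$ and
$\rho=\|f(w)-f(z)\|$. A directed path in $D_m$ from the bottom to
the top through $z$ takes all heights $0,2^{-m},\dots,1$. So it
contains a vertex $z'$ with $h(z')=h(w)$, and
\[
d(z,z')\le|h(z)-h(w)|\le\rho.
\]
Since $f$ is $2$-Lipschitz, $\|f(w)-f(z')\|\le 3\rho$. By
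\eqref{E:Level},
\[
d(w,z)\le d(w,z')+d(z',z)\le 24\rho+\rho.
\]
Thus $\frac1{25}\,d(w,z)\le\|f(w)-f(z)\|\le 2\,d(w,z)$ for all
$w,z\in D_\omega$.
\end{proof}

\begin{remark}
Theorem \ref{T:Dual} does not specify the distortion, and we have
not optimized our bound $50$. The finer estimates in \cite{Ost14a}
give distortion arbitrarily close to $2$.
\end{remark}

\section{Metric spaces with no bilipschitz copy in a space with the
Radon-Nikod\'ym property}\label{S:Non}

Throughout this section $(M,d)$ is a metric space. After rescaling,
a bilipschitz embedding $f$ of $M$ into a Banach space $Y$
satisfies, for some $\ell>0$,
\begin{equation}\label{E:Bilip}
\ell\, d(x,y)\le\|f(x)-f(y)\|\le d(x,y)\qquad(x,y\in M).
\end{equation}

\subsection{Thick families of geodesics}

Given $P\subset M\times M$, a \emph{$P$-path} from $x$ to $y$ is a
sequence $x=x_0,\dots,x_m=y$ such that $(x_{j-1},x_j)\in P$ for all
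$j$ and $\sum_j d(x_{j-1},x_j)=d(x,y)$.

\begin{theorem}\label{T:Thick}
Let $P\subset M\times M$ contain a pair of distinct points, and let
$c>0$. Suppose that for each $(x,y)\in P$ with $x\ne y$ there are
two $P$-paths from $x$ to $y$,
\[
w_0,z_1,w_1,\dots,z_n,w_n\qquad\text{and}\qquad
w_0,\widetilde z_1,w_1,\dots,\widetilde z_n,w_n,
\]
such that $d(w_{i-1},z_i)=d(w_{i-1},\widetilde z_i)$ for all $i$ and
\[
\sum_{i=1}^n d(z_i,\widetilde z_i)\ge c\,d(x,y).
\]
Then no Banach space with the RNP contains a bilipschitz copy of
$M$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{Ost14a}. There, some geodesics
between two fixed points are marked in the completion of a metric
space, and any two points of a marked geodesic are assumed to be
joined by two sequences as above, each lying in order on a marked
geodesic. Take for $M$ the completion, to which every bilipschitz
embedding into a Banach space extends. Take for $P$ the set of pairs
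$(x,y)$ which lie in this order on a marked geodesic, allowing
$x=y$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:Thick}]
Suppose that $Y$ has the RNP and $f:M\to Y$ satisfies
\eqref{E:Bilip}. Fix $0<\ep<\min\{1,\ell c/4\}$ and apply Theorem
\ref{T:Dent} to
\[
K=\left\{\frac{f(y)-f(x)}{d(x,y)}:\ (x,y)\in P,\ x\ne y\right\}
\subset B_Y.
\]
Rescaling $\varphi$, we may assume that $\alpha=2$. Put
$\sigma=\sup\varphi(K)$, and choose $(x,y)\in P$ whose quotient
$k_0\in K$ satisfies $\sigma-\varphi(k_0)\le\ep$. Then
\begin{equation}\label{E:Slice}
\|k-k_0\|\le\ep+\sigma-\varphi(k)\qquad\text{for all }k\in K.
\end{equation}
Indeed, for $k$ in the slice the left side is at most $\ep$, and for
the other $k$ it is at most $2\le\sigma-\varphi(k)$.

Let $x_0,\dots,x_m$ be a $P$-path from $x$ to $y$, and let
$d_j=d(x_{j-1},x_j)$. For each step with $d_j>0$, apply
\eqref{E:Slice} to its quotient and multiply by $d_j$. On adding,
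the terms with $\varphi$ telescope:
\begin{equation}\label{E:Straight}
\begin{split}
\sum_{j=1}^m\|f(x_j)-f(x_{j-1})-d_jk_0\|
&\le(\ep+\sigma)\,d(x,y)-\varphi\bigl(f(y)-f(x)\bigr)\\
&\le 2\ep\,d(x,y).
\end{split}
\end{equation}
Now take the two paths from the hypothesis and put
$r_i=d(w_{i-1},z_i)=d(w_{i-1},\widetilde z_i)$. Then
\[
\ell\,d(z_i,\widetilde z_i)\le
\|f(z_i)-f(w_{i-1})-r_ik_0\|+
\|f(\widetilde z_i)-f(w_{i-1})-r_ik_0\|.
\]
Summing over $i$ and using \eqref{E:Straight} for both paths, we get
$\ell c\,d(x,y)\le 4\ep\,d(x,y)$. This contradicts the choice of
$\ep$.
\end{proof}

\subsection{Application to the diamond, proof of the ``if'' part of
Theorem \ref{T:Dual}}

Let $P$ be the set of directed edges of all the graphs $D_n$. If
$uv$ is replaced by $ua,av,ub,bv$, then $u,a,v$ and $u,b,v$ are
$P$-paths, $d(u,a)=d(u,b)$, and $d(a,b)=d(u,v)$. So Theorem
\ref{T:Thick} applies to $D_\omega$ with $c=1$. The proof of Theorem
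\ref{T:Dual} is complete.\hfill$\Box$

\subsection{Families of $C$-geodesics}

This subsection is independent of the preceding proofs. Its
hypothesis gives thickness only between two fixed points, so we use
Chatterji's theorem \cite{Cha68} in place of slices: if $Y$ has the
RNP, then every uniformly bounded $Y$-valued martingale converges in
$L_1(Y)$.

Fix distinct $u,v\in M$ and $C\ge1$. A \emph{$C$-geodesic} is a
sequence $u=x_0,\dots,x_m=v$, with consecutive terms distinct, whose
length $\sum_j d(x_{j-1},x_j)$ is at most $C\,d(u,v)$. An
\emph{extension} of it is a $C$-geodesic containing it as a
subsequence. In a chain of successive extensions we assign
\emph{times} $0=t_0<\dots<t_m=1$ to the terms as follows. For the
first $C$-geodesic, the time increments are proportional to the
lengths of the steps. In an extension, old terms keep their times,
and the time interval of each old step is divided among the steps
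replacing it in proportion to their lengths.

\begin{theorem}[{\cite[Theorem 4.8]{Ost14a}}]\label{T:Iso}
Suppose that a nonempty family of $C$-geodesics is marked, and that
the following hold for some $c,B>0$.
\begin{enumerate}
\item[{\bf (1)}] Every marked $g$ has marked extensions
$(z_j)_{j=0}^m$ and $(\widetilde z_j)_{j=0}^m$ whose common terms
$z_j=\widetilde z_j$ form a marked extension of $g$. The set
$J=\{j:\ z_j\ne\widetilde z_j\}$ contains no two consecutive
integers, and
\[
\frac{d(z_{j-1},z_j)}{d(z_j,z_{j+1})}=
\frac{d(z_{j-1},\widetilde z_j)}{d(\widetilde z_j,z_{j+1})}
\quad(j\in J),\qquad
\sum_{j\in J}d(z_j,\widetilde z_j)\ge c\,d(u,v).
\]
\item[{\bf (2)}] If $(x_j)$ is the last member of a finite chain of
marked $C$-geodesics and $\lambda$ is its length, then its times
satisfy $d(x_{j-1},x_j)\le B\lambda(t_j-t_{j-1})$.
\end{enumerate}
Then no Banach space with the RNP contains a bilipschitz copy of
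$M$.
\end{theorem}

The statement in \cite{Ost14a} has further assumptions which we do
not need. In particular, it requires all mixtures of $(z_j)$ and
$(\widetilde z_j)$ to be marked, and it has a two-sided bound in
{\bf (2)}.

\begin{proof}
Let $f:M\to Y$ satisfy \eqref{E:Bilip}. For a member $g=(x_j)$ of a
marked chain, let $F_g:[0,1]\to Y$ be affine between consecutive
times, with $F_g(t_j)=f(x_j)$. By {\bf (2)}, the step function
$F_g'$ is bounded by $BC\,d(u,v)$. An extension keeps the values at
the old times, and hence the integrals of the derivative over the
old intervals. So the functions $F_g'$ along a chain form a
uniformly bounded martingale.

Given $g$, continue the chain by the common terms in {\bf (1)}, and
then by either $(z_j)$ or $(\widetilde z_j)$. Call the two resulting
functions $F$ and $\widetilde F$. By the equality of ratios, they
have the same times. For $j\in J$, the function $F-\widetilde F$
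vanishes at $t_{j-1}$ and equals $f(z_j)-f(\widetilde z_j)$ at
$t_j$. Therefore
\[
\|F'-\widetilde F'\|_{L_1(Y)}\ge
\sum_{j\in J}\|f(z_j)-f(\widetilde z_j)\|\ge\ell c\,d(u,v).
\]
So one of $F'$, $\widetilde F'$ is at distance at least
$\frac12\ell c\,d(u,v)$ from $F_g'$. Choose that extension and
repeat. The resulting martingale does not converge in $L_1(Y)$, so
$Y$ fails the RNP.
\end{proof}

\end{document}
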